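\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathcal X}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Cohomology of Vaisman manifolds under deformations in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

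\begin{abstract}
We study holomorphic families of compact complex $n$-folds, over a connected base, in which a single fibre is Vaisman. If $n=3$, or $b_n\neq0$, or $c_1=0$, we show that every fibre is a cyclic quotient of a punctured line bundle, with big dual, over a Moishezon orbifold. Moreover, every fibre satisfies the Hodge decomposition and has the same Hodge and Bott-Chern numbers, although it need not be locally conformally K\"ahler. With no topological hypothesis, these conclusions hold over a disc outside a discrete set, and the fibres which are locally conformally K\"ahler with potential form a dense open set.
\end{abstract}
\maketitle

\section{Introduction}

The cohomology of a compact K\"ahler manifold is stable under small deformations, because the nearby fibres are again K\"ahler. Far from the given fibre this reason disappears, and it is a delicate problem to decide how much of the geometry and of the Hodge theory survives; see \cite{DP, Po}, and \cite{Li, LS} for recent answers when $c_1=0$. This paper treats the same problem for Vaisman manifolds.

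A Hermitian metric $\Omega$ is locally conformally K\"ahler (LCK) if $d\Omega=\theta\wedge\Omega$ for a closed one-form $\theta$, and it is Vaisman if $\theta$ is parallel and non-zero. Compact Vaisman manifolds satisfy the Hodge decomposition $b_k=\sum_{p+q=k}h^{p,q}$ \cite{Ts}. Istrati and Otiman \cite{IO} computed their Bott-Chern cohomology and showed that the Hodge numbers determine the Bott-Chern numbers.

The deformation theory of these invariants has so far been local. Small deformations of a Vaisman manifold are LCK with potential \cite{OV10}, and they have the same Hodge and Bott-Chern numbers, see \cite[Corollary 5.4]{IO} and Stelzig and Wilson \cite{SW}. The invariance of basic Hodge numbers in \cite{GNT, Ra} concerns families in which every member is Sasakian, and the results in the large of \cite{Ro} concern nilmanifolds. In a general family, the metric can be lost altogether: a limit of Vaisman manifolds need not be LCK (Example \ref{ex}). Our main result says that the cohomology nevertheless does not change.

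By a \emph{family} we mean a proper holomorphic submersion $\pi:\XX\to B$ onto a connected complex manifold, with connected fibres $X_t$ of dimension $n\geq3$.

\begin{thmA}
Let $\XX\to B$ be a family with one Vaisman fibre $X_o$. Assume that $n=3$, or $b_n(X_o)\neq0$, or $c_1(X_o)=0$ in $H^2(X_o,\RR)$. Then the following hold for every $t\in B$.
\begin{enumerate}
\item There is a big orbifold line bundle $L$ on a compact Moishezon orbifold $Y$, with $c_1(L)$ satisfying the Hard Lefschetz theorem, such that
\[X_t\cong (L^{-1}\setminus 0)/\langle\gamma\rangle\]
for a $\CC^*$-equivariant automorphism $\gamma$.
\item The Fr\"olicher spectral sequence of $X_t$ degenerates at the first page, and $X_t$ has the same Hodge, Bott-Chern and Aeppli numbers as $X_o$.
\end{enumerate}
\end{thmA}

In particular, the formulas of \cite[Theorems 3.1 and 4.2]{IO} for $X_o$ compute these numbers for all the fibres. The condition $b_n\neq0$ says that the primitive basic cohomology of $X_o$ is non-zero in middle degree. The condition $c_1=0$ includes the cohomologically Hopf manifolds and the Vaisman quotients of quasi-homogeneous isolated complete intersection singularities.

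For arbitrary Vaisman manifolds we prove the following. Its first part is a counterpart of the theorem of Demailly and P\u aun \cite{DP} on the K\"ahler cone in families, in which no assumption is made on the other fibres.

\begin{thmB}
Let $\XX\to B$ be a family with one Vaisman fibre. Then the set of $t$ for which $X_t$ is LCK with potential is open and dense. If $B$ is a disc, this set has countable complement, and the conclusions of Theorem A hold outside a closed discrete subset of $B$.
\end{thmB}

We do not know whether the discrete set can be non-empty when $n\geq4$, $b_n=0$ and $c_1\neq0$. Nor do we settle the conjecture of Ornea and Verbitsky that all compact LCK manifolds satisfy the Hodge decomposition. It is known for manifolds with potential \cite[Corollary 31.28]{OV24} and for Kato manifolds \cite{Pe}, but these results do not apply to the limits considered here.

The proofs start from the automorphic functions with which Ornea and Verbitsky \cite{OV10} embed a manifold with potential into a Hopf manifold. Their eigenvalues sweep out an analytic curve, and we show that it is finite over the base (Section \ref{sec:curve}). The topological hypothesis is used only to prevent the eigenvalues from tending to zero, as they do for the Tate curve (Section \ref{sec:zero}). The functions then persist on every fibre and give rise to a $\CC^*$-action, but they may acquire common zeros. We prove that the action is still proper by applying Oseledets' theorem to jets of functions on the total space (Section \ref{sec:structure}); this use of Lyapunov exponents is borrowed from the theory of non-stationary normal forms \cite{KS}. Mixed Hodge theory then gives the cohomology (Section \ref{sec:coh}).

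\section{Preliminaries and Notation}

We first recall what we need about Vaisman manifolds, and then establish three lemmas. Throughout, $\Delta$ is the unit disc and $\Delta^*=\Delta\setminus\{0\}$. If $\wt X\to X$ is a connected infinite cyclic cover of a compact manifold, with generator $\gamma$, then $\phi$ denotes a smooth real function on $\wt X$ with $\phi\circ\gamma=\phi-1$. Such a function is proper. The flow of a holomorphic vector field is taken in real time unless otherwise stated.

\subsection{Vaisman manifolds and potentials}\label{sec:pot}

A compact complex manifold $X$ is \emph{LCK with potential} if some infinite cyclic cover carries a smooth strictly plurisubharmonic function $\rho>0$ with $\rho\circ\gamma=c\rho$, $0<c<1$. This condition is open in families, for the same cover. It holds for Vaisman manifolds and for linear Hopf manifolds $(\CC^r\setminus0)/\langle A\rangle$, where $A$ has its eigenvalues in $\Delta^*$. If it holds and $n\geq3$, there is a holomorphic map
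\begin{equation}\label{eq:F}
F:\wt X\to\CC^r\setminus0,\qquad F\circ\gamma=AF,
\end{equation}
which induces an embedding of $X$ in a linear Hopf manifold. For these facts, see \cite{OV10, OV16, OV24}. When $A$ is diagonal, the Hopf manifold has a Vaisman metric whose Lee field is proportional to the diagonal field with entries $\log|\mu|$, where $\mu$ runs over the eigenvalues \cite{KO}.

On an $n$-dimensional Vaisman manifold, the harmonic $n$-forms are the forms $\theta^{1,0}\wedge\alpha+\theta^{0,1}\wedge\beta$, with $\alpha,\beta$ primitive basic harmonic forms of degree $n-1$ \cite[Corollary 3.2]{IO}. Their components of pure type are closed and pointwise primitive. Hence $H^n(X)$ is a pure Hodge structure of weight $n$, polarized by the cup product.

\subsection{Automorphic functions}

Let $A$ be an invertible matrix and $\Lambda\subset\CC^*$ the group generated by its eigenvalues. The Zariski closure of $\langle A\rangle$ is $\Hom(\Lambda,\CC^*)\times U$, where $U$ is generated by the logarithm of the unipotent part of $A$. If the eigenvalues lie in $\Delta^*$, this group contains a copy of $\CC^*$ with positive weights, as one sees by approximating $-\log|\cdot|:\Lambda\to\RR$ by a rational homomorphism.

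\begin{lemma}\label{lem:cone}
Let $F$ as in \eqref{eq:F} induce an embedding and have linearly independent components. Put $C=F(\wt X)\cup\{0\}$.
\begin{enumerate}
\item $C$ is an affine variety, invariant under the Zariski closure of $\langle A\rangle$.
\item If $\gamma^*f=\mu f$ for a holomorphic function $f\neq0$ and $\mu\in\Delta^*$, then $\mu$ lies in $\Lambda$, and in the convex cone of $\Lambda\otimes\RR$ spanned by the eigenvalues of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Remmert--Stein theorem, $C$ is analytic. Its ideal at $0$, taken modulo any power of the maximal ideal, is invariant under $A$ and hence under the Zariski closure. So this group preserves the germ of $C$, and also $C$ itself, since $A$ is a contraction. In particular, $C$ is defined by weighted homogeneous polynomials.

The powers $f^j$ are bounded near $0$, so they belong to the normalization of $\mathcal O_{C,0}$. Let $h$ be a linear eigenfunction of $A$, with eigenvalue $\lambda$. As $C\setminus0$ is smooth, there is an $l$ such that $h^lf^j\in\mathcal O_{C,0}$ for all $j$. Looking at the leading term for the maximal ideal, we find that $\lambda^l\mu^j$ is a monomial in the eigenvalues of $A$. Taking $j=1$ and $j\to\infty$ gives (2).
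\end{proof}

The next lemma is a variant of Siegel's counting argument. It holds on any infinite cyclic cover of a compact complex $n$-fold.

\begin{lemma}\label{lem:count}
Let $W_1\subset W_2\subset\cdots$ be finite-dimensional $\gamma^*$-invariant spaces of holomorphic functions on $\wt X$. Suppose that, for some $c,\delta>0$, we have $\dim W_k\geq ck^n$ and the eigenvalues on $W_k$ satisfy $\delta^k\leq|\mu|<1$. Then some $W_k$ contains $n$ functions whose differentials are generically independent.
\end{lemma}
\begin{proof}
Let $d\geq 1$ be the generic rank of the differentials of the functions in $\bigcup W_k$. These functions tend to zero as $\phi\to-\infty$. Hence $\|f\|=\sup_{\phi\leq0}|f|$ is finite, and $\|\gamma^*f\|=\max_{\phi=-1}|f|$ by the maximum principle.

Finitely many components of $\{\phi<0\}$ meet $\{\phi=-1\}$. Choose in each a point where the rank is $d$. Near such a point, all our functions depend on $d$ fixed coordinates. So vanishing to order $j$ at these points imposes $O(j^d)$ linear conditions. By the Schwarz lemma and the two-constants theorem, it implies $\|\gamma^*f\|\leq e^{-c_1j}\|f\|$, with $c_1>0$ independent of $k$.

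Put $J=\dim W_k$, with $k$ large, and choose $j\geq c_2J^{1/d}$ so that there are at most $J/2$ conditions. By John's theorem, $\|\cdot\|$ is within a factor $\sqrt J$ of a Hermitian norm on $W_k$. Estimating singular values, we obtain
\[\delta^{kJ}\leq|\det\gamma^*|\leq J^{J/2}e^{-c_1jJ/2}.\]
Thus $J^{1/d}=O(k+\log J)$, which forces $d=n$.
\end{proof}

\subsection{Double complexes}

Write $\mathsf F$ for the Hodge filtration, and put
\[m_k^{p,q}(X)=\dim\gr^p_{\mathsf F}\gr^q_{\ov{\mathsf F}}H^k(X,\CC).\]
If the Fr\"olicher spectral sequence degenerates at the first page, these numbers determine the double complex of forms up to acyclic squares, and hence the Bott-Chern and Aeppli numbers \cite{St}.

\begin{lemma}\label{lem:weights}
Suppose that the Fr\"olicher spectral sequence of $X$ degenerates at the first page.
\begin{enumerate}
\item If $H^k(X)$ is an extension of a pure Hodge structure of weight $w+1$ by one of weight $w$, strictly for $\mathsf F$ and $\ov{\mathsf F}$, then $m^{p,q}_k=0$ unless $p+q\in\{w,w+1\}$.
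\item If $m^{p,q}_k=0$ unless $p+q\in\{w,w+1\}$, then the $m_k^{p,q}$ are determined by $w$ and the Hodge numbers.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), we have $\mathsf F^p\cap\ov{\mathsf F}^q=0$ for $p+q>w+1$ and $\mathsf F^p+\ov{\mathsf F}^q=H^k$ for $p+q\leq w+1$, because both statements hold at the two ends of the extension. Splitting the two filtrations simultaneously gives the claim. In (2), the symmetry $m_k^{p,q}=m_k^{q,p}$ gives
\[h^{w-p,k-w+p}=m_k^{p,w-p}+m_k^{p+1,w-p},\qquad h^{p,k-p}=m_k^{p,w-p}+m_k^{p,w+1-p},\]
and we solve by descending induction on $p$.
\end{proof}

\section{The spectral curve}\label{sec:curve}

In this section we continue the map \eqref{eq:F} analytically along a family. Any two points of a connected complex manifold lie in the image of a holomorphic disc \cite{Wi}, so we assume from now on that $B=\Delta$. The cover of $X_o$ given by Section \ref{sec:pot} extends to a cover $\wt\XX\to\XX$, with generator $\gamma$.

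For a monic polynomial $P$ with $P(0)\neq0$, let $V_P(t)$ be the space of holomorphic functions on $\wt X_t$ annihilated by $P(\gamma^*)$. It is the space of sections of a flat bundle on $X_t$ which depends holomorphically on $(t,P)$. By Grauert's semicontinuity theorem, the set
\[\{(t,\lambda)\in\Delta\times\CC^*\mid V_{z-\lambda}(t)\neq0\}\]
is analytic. By the maximum principle, it meets $\{|\lambda|=1\}$ only along $\lambda=1$. Therefore an irreducible component on which $\lambda$ is not constant avoids $\{|\lambda|=1\}$. It follows that the part $\Sigma$ of this set where $|\lambda|<1$ is closed and analytic in $\Delta\times\CC^*$, with discrete fibres $\Sigma_t$.

The fibre powers of $\Sigma$ over $\Delta$ have countably many irreducible components, which are points or curves. On the normalization $S$ of such a curve we have holomorphic functions $t,\lambda_1,\dots,\lambda_d$. Put $P_s(z)=\prod(z-\lambda_i(s))$. Then $\dim V_{P_s}(t(s))$ is constant outside a discrete subset of $S$.

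Choose $t_1$ near $o$ which avoids the projections of all the isolated points and of all these discrete sets. Embed $X_{t_1}$ as in \eqref{eq:F}, with linearly independent components. The characteristic polynomial of $A$ is then $P_{s_1}$, for a point $s_1$ over $t_1$ on one of the curves $S$. We fix this $S$, pull the family back to it, and write $X_s$ for $X_{t(s)}$.

The functions annihilated by $P_s(\gamma^*)$ form a torsion-free coherent sheaf on the open Riemann surface $S$, which is therefore free. A basis gives
\[F:\wt\XX_S\to\CC^r,\qquad F\circ\gamma=A(s)F.\]
For every $s$, the components of $F_s$ are linearly independent, since a section vanishing on a fibre is divisible by a local coordinate. Outside a discrete set, which does not contain $s_1$, they span $V_{P_s}(t(s))$. Hence the eigenvalues of $A(s)$ are exactly the $\lambda_i(s)$, and $F_{s_1}$ induces an embedding.

Let $S^0\subset S$ be the set where $F_s$ is an immersion without zeros. Its complement is analytic, by Remmert's theorem, and so is discrete. For the same reason, $F_s$ induces an embedding outside a discrete subset of $S^0$. For all $s\in S^0$, the manifold $X_s$ is LCK with potential, as we can pull back a potential from the Hopf manifold.

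From now on, $\Lambda\subset\mathcal O^*(S)$ denotes the group generated by the functions $\lambda_i$. We call $s$ \emph{generic} if $F_s$ induces an embedding and evaluation at $s$ is injective on $\Lambda$. All but countably many points are generic. For such $s$ we write $C_s$ for the cone of Lemma \ref{lem:cone}, and $G_s=\Hom(\Lambda,\CC^*)\times U_s$ for the Zariski closure of $\langle A(s)\rangle$.

\begin{proposition}\label{prop:finite}
The map $S\to\Delta$ extends to a finite branched cover $\ov S\to\Delta$. The $\lambda_i$ extend holomorphically to $\ov S$, and $\ov S\setminus S$ is the discrete set where some $\lambda_i$ vanishes.
\end{proposition}
\begin{proof}
For $t$ outside a countable set, all points $s$ over $t$ are generic and unramified, and they are distinguished by the values $\lambda_i(s)$. By Lemma \ref{lem:cone}(2), evaluation at $s$ is an isomorphism of $\Lambda$ onto the group generated by $\Sigma_t$. It takes the cone spanned by the $\lambda_i$ in $\Lambda\otimes\RR$ onto the cone spanned by $\Sigma_t$. So two points over $t$ differ by an automorphism of $\Lambda$ preserving the first cone.

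This cone is rational polyhedral and of full dimension. It is strictly convex, since $\log|\lambda_i(s)|<0$ for all $i$. Its group of automorphisms in $\Lambda$ is therefore finite. Thus the number of preimages of a point of $\Delta$, counted with multiplicity, has a finite maximum $M$.

Let $U\subset\Delta$ be the open set where the maximum is attained. Over $U$, the map $S\to\Delta$ is proper, and
\[h(t)=\prod_{s\mapsto t}\prod_i\lambda_i(s)\]
is holomorphic without zeros. Suppose $t_j\in U$ converges to $t\in\Delta$ and $|h(t_j)|$ is bounded away from zero. As $S\to\Delta\times(\CC^*)^d$ is proper, the preimages of the $t_j$ remain in a compact set, and so $t\in U$. Hence $h$ extends continuously by zero to $\Delta$. By Rad\'o's theorem the extension is holomorphic, so $\Delta\setminus U$ is discrete.

The finite cover over $U$ now extends to a finite branched cover $\ov S\to\Delta$, and the bounded functions $\lambda_i$ extend to it. The open set of $\ov S$ where they are all non-zero is the normalization of the same closed curve in $\Delta\times(\CC^*)^d$ as $S$.
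\end{proof}

We will use $F$ to turn matrices into vector fields.

\begin{lemma}\label{lem:lift}
Let $D\subset S$ be a disc such that, for every $s\in D$, the map $F_s$ has rank $n$ somewhere. Let $M(s)$ be a holomorphic matrix function on $D$ with $M(s)\in\Lie G_s$ for generic $s$. Then there is a unique holomorphic vector field $Z_M$ on $\wt\XX_D$, tangent to the fibres, with $dF(Z_M)=MF$. It is $\gamma$-invariant and complete.
\end{lemma}
\begin{proof}
The set where $F$ is not an immersion along the fibres has codimension at least two. Outside it, the equation is solvable for generic $s$ by Lemma \ref{lem:cone}(1), and hence for all $s$ by continuity. The solution is unique and holomorphic, and extends by Hartogs' theorem. It is $\gamma$-invariant because $M$ commutes with $A$, and complete because the fibres of $\XX$ are compact.
\end{proof}

Since $F_s$ is injective for a dense set of $s$, any identity between $\gamma$ and the flows of such fields can be checked on the matrices.

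\section{Vanishing eigenvalues}\label{sec:zero}

Here we show that the hypothesis of Theorem A forces $S=\ov S$. We combine two obstructions, one from degrees of line bundles and one from the topology of circle actions.

\begin{proposition}\label{prop:zero}
If $S\neq\ov S$, then $n\geq4$, $b_n(X_o)=0$ and $c_1(X_o)\neq0$ in $H^2(X_o,\RR)$.
\end{proposition}
\begin{proof}
Let $s$ be a coordinate on a small disc $D\subset\ov S$ centred at a point of $\ov S\setminus S$, and let $m:\Lambda\to\ZZ$ be the order of vanishing at $s=0$. The integers $m(\lambda_i)$ are non-negative and not all zero. For generic $s$, we regard $m$ as a one-parameter subgroup of $G_s$, so that $\CC^*$ acts on $C_s$.

\smallskip
\emph{Step 1. Let $E$ be the relative tangent bundle or an integer power of the relative canonical bundle, and let $w\in\Lambda$ satisfy $m(w)<0$. For all but countably many $s\in D\setminus0$, there is no non-zero holomorphic section $\tau$ of $E$ on $\wt X_s$ with $\gamma^*\tau=w(s)\tau$.}

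Otherwise such a section exists for every $s\in D\setminus0$, by semicontinuity. Choose Gauduchon metrics $\Omega_t$ depending smoothly on $t$ near $t(0)$, as in \cite{Po}, and put
\[c(t)=\int_{X_t}dd^c\phi\wedge\Omega_t^{n-1},\qquad dd^c=\tfrac i\pi\partial\ov\partial.\]
The function $\log|\tau|+\phi\log|w(s)|$ descends to $X_s$, and $dd^c\log|\tau|\geq-C\Omega_t$ with a uniform constant. Integrating against $\Omega_t^{n-1}$ gives $c(t)\log|w(s)|\leq C'$.

On the other hand, choose $i$ with $m(\lambda_i)>0$. For generic $s$, a linear eigenfunction with eigenvalue $\lambda_i(s)$ has a non-empty zero divisor on $C_s\setminus0$. By the Poincar\'e--Lelong formula, its image in $X_s$ has volume $-c(t)\log|\lambda_i(s)|$. This volume is bounded below by a positive constant, by Lelong's inequality.

Thus $c(t(s))\log(1/|s|)$ stays between two positive constants as $s\to0$. This is impossible, because $c(t(s))$ is smooth at $s=0$.

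\smallskip
\emph{Step 2. The quotient orbifold.} Fix a generic $s$ close to $0$ which avoids all the exceptions in Step 1, and such that the circle of radius $|s|$ lies in $S^0$. The algebraic sections of $E$ on $C_s\setminus0$ form a rational $G_s$-module. By Step 1, it contains no vector of negative weight for $m$.

We claim that all $m(\lambda_i)$ are positive. If not, the limit as $z\to0$ of a general $\CC^*$-orbit is a fixed point $p\neq0$. It is a smooth point of $C_s$, and the weights on $T_p^*C_s$ are non-negative and not all zero. As $C_s$ is affine, its vector fields generate $T_pC_s$. So there is a vector field of negative weight, a contradiction.

Hence $\wt X_s=L^{-1}\setminus0$ for an ample orbifold line bundle $L$ on the projective orbifold $Y=\wt X_s/\CC^*$. A section of $K_Y^j\otimes L^{-1}$, $j\in\ZZ$, would give a section of $K_{\wt X_s}^j$ of negative weight. Therefore neither $K_Y$ nor $K_Y^{-1}$ is big.

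\smallskip
\emph{Step 3. Every connected finite \'etale cover $\wt X'$ of $\wt X_s$ has $H^{n-1}(\wt X',\RR)=H^n(\wt X',\RR)=0$.}

Choose $e>0$ killing the torsion of $\Lambda$. Locally on $D\setminus0$, choose homomorphisms $\ell_s:\Lambda\to\CC$, holomorphic in $s$, with $\exp\ell_s(w)=w(s)^e$. We may assume that distinct functions $\lambda_i$ take distinct values on $D\setminus0$. On the generalized eigenspace of $A(s)$ for $\lambda_i(s)$, put
\[\Xi(s)=\ell_s(\lambda_i)+e\log\bigl(A(s)/\lambda_i(s)\bigr).\]
Then $\Xi(s)\in\Lie G_s$ for generic $s$, and $\exp\Xi=A^e$. So the flow of $Z_\Xi$ is $1$-periodic on $X_s$. When $s$ goes once around the circle, $\Xi$ becomes $\Xi+2\pi i\,e\,m$.

The field $Z_\Xi$ lifts to $\wt X'$. Let $\gamma'$ be its time-one map. Then $X'=\wt X'/\langle\gamma'\rangle$ is a finite cover of $X_s$, and extends to a cover of the family over $D$. The lifts to this cover of $Z_\Xi$ and of $Z=Z_{2\pi i m}$ have commuting periodic flows, with a common period independent of the point of the circle.

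Contraction of invariant forms with a periodic field defines an operator $\iota$ of degree $-1$ on cohomology. Up to the period, it is the slant product defined by the circle action. It is thus homotopy invariant, and it is additive for commuting fields. Since the family is differentiably trivial over $D$, going around the circle gives $\iota_{Z_\Xi}=\iota_{Z_\Xi}+e\,\iota_Z$. Hence $\iota_Z=0$ on $H^*(X')$. As $\gamma'$ is isotopic to the identity, $H^*(X')\to H^*(\wt X')$ is onto, and $\iota_Z=0$ on $H^*(\wt X')$ too.

Now $\wt X'$ is again a punctured negative line bundle over a projective orbifold $Y'$. By the Gysin sequence and Hard Lefschetz, fibre integration identifies $H^n(\wt X')$ with the primitive part of $H^{n-1}(Y')$, and pull-back identifies this with $H^{n-1}(\wt X')$. The composite is a non-zero multiple of $\iota_Z$. So all three spaces vanish.

\smallskip
\emph{Step 4. Conclusion.} Step 3 and the Wang sequence give $b_n(X_s)=0$. Suppose that $c_1(\wt X_s)=0$ in real cohomology. By the Gysin sequence, $c_1(K_Y)$ is a multiple of $c_1(L)$, and by Step 2 it is zero. A numerically trivial canonical class of a projective klt pair is torsion \cite[Theorem 4.2]{Am}. The associated cyclic cover $\wt X'$ then has a quotient $Y'$ with a non-zero holomorphic $(n-1)$-form. Its class is primitive, which contradicts Step 3. Thus $c_1(\wt X_s)\neq0$. In particular $c_1(X_o)\neq0$, and $H^2(\wt X_s)\neq0$, which excludes $n=3$.
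\end{proof}

\section{The structure of the fibres}\label{sec:structure}

We now fix an arbitrary point of $S$, and a coordinate $s$ on a small disc $D$ centred at it, with $D\setminus0\subset S^0$. Let $X$ be the fibre over $s=0$. Our aim is to prove part (1) of Theorem A for $X$.

\subsection{A group action}

Let $P^{(k)}_s$ be the characteristic polynomial of $A(s)$ on $\bigoplus_{1\leq j\leq k}\operatorname{Sym}^j\CC^r$. The functions annihilated by $P^{(k)}_s(\gamma^*)$ form an increasing sequence of free sheaves on $D$. Their ranks are at least $\binom{n+k}{n}-1$, because $C_s$ has dimension $n$ for generic $s$. Restricting bases to $s=0$, we get spaces $W_k$ as in Lemma \ref{lem:count}.

We replace $F$ by a basis of the $k$-th sheaf, for $k$ large. Then $F$ has rank $n$ at the general point of $\wt X$. It is still an immersion without zeros for $s\neq0$ and an embedding for generic $s$, and the eigenvalues of $A(s)$ still generate $\Lambda$.

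After shrinking $D$ and changing the basis, $A(s)$ preserves the decomposition $\CC^r=\bigoplus V_\mu$ into generalized eigenspaces of $A(0)$. Put $a_\mu=-\log|\mu|>0$, and define
\[A^{ss}|_{V_\mu}=\mu,\qquad N(s)|_{V_\mu}=\log\bigl(A(s)/\mu\bigr),\]
with the principal logarithm. The matrix $N(0)$ is nilpotent. Let $H$ be the Zariski closure of $\langle A^{ss}\rangle$ and $T$ its identity component.

The character group of $H$ is the image of $\Lambda$ under evaluation at $0$, so $H\subset G_s$ for generic $s$. Also $N(s)\in\Lie G_s$, because its semisimple part is given by the homomorphism $w\mapsto\log(w(s)/w(0))$ on $\Lambda$. By Lemma \ref{lem:lift}, the torus $T$ acts on $\wt\XX_D$, and $N$ defines a vector field, which we also denote by $N$. The automorphism
\[\sigma=\gamma\circ\exp(-N)\]
satisfies $F\circ\sigma=A^{ss}F$. Together with $T$, it generates an action of $H$ which commutes with $\gamma$ and $N$.

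\subsection{Rotation numbers}

The map $F$ may have zeros on $\wt X$, and there it gives no direct information on the orbits. The following lemma supplies this information.

\begin{lemma}\label{lem:rot}
Let $g=h\circ\exp(\tau N)$, with $h\in T$ and $\tau\in\CC$, and let $e^{b_\mu}$ be the modulus of the scalar by which $h$ acts on $V_\mu$. Let $\nu$ be an ergodic $g$-invariant probability measure on $X$. Then, for some $\mu$,
\[\rho:=\int_X(\phi\circ g-\phi)\,d\nu=\frac{b_\mu}{a_\mu}.\]
\end{lemma}
\begin{proof}
The map $F$ has no zeros for $s\neq0$. By the Nullstellensatz and the compactness of $X$, there is an $l\geq1$ such that $s^l$ belongs to the ideal generated by the components of $F$ at every point of $\wt X$. Consider the bundle on $X$ of jets of functions on the total space,
\[J_x=\mathcal O_{\XX_D,x}/\mathfrak m_x^{l+1}.\]
The map $g$ acts on it by the algebra isomorphisms $g_*f=f\circ g^{-1}$. By Oseledets' theorem \cite{Os}, for $\nu$-almost every $x$ we have
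\[J_x=\bigoplus_{\chi\in\RR}J^\chi,\qquad J^\chi=\{f\mid\|g_*^jf\|\leq e^{\chi j+o(|j|)}\text{ as }j\to\pm\infty\}.\]
This description shows that $J^\chi J^{\chi'}\subset J^{\chi+\chi'}$, that $\mathfrak m_x$ is a graded ideal, and that $s\in J^0$.

Lift $x$ to $\wt x\in\wt X$, and write $g^j\wt x=\gamma^{n_j}y_j$ with $y_j$ in a fixed compact set. By Birkhoff's theorem, $n_j=-\rho j+o(|j|)$ for almost every $x$. We have $F\circ g=Q(s)F$, where $Q=h\exp(\tau N)$. So $g_*^j$ takes the jet of $F$ at $\wt x$ to the jet of $Q^{-j}A^{n_j}F$ at $y_j$.

On $V_\mu\otimes\CC[s]/(s^{l+1})$, each of the operators $A$ and $Q$ has a single eigenvalue, of modulus $e^{-a_\mu}$ and $e^{b_\mu}$ respectively. Therefore the $V_\mu$-components of $F$ lie in $J^{\rho a_\mu-b_\mu}$.

Complete $s$ to a system of homogeneous coordinates $s,x_1,\dots,x_n$ of $J_x$. The homomorphism $J_x\to\CC[s]/(s^{l+1})$ obtained by setting all $x_i=0$ kills every $J^\chi$ with $\chi\neq0$. It does not kill $s^l$, so it cannot kill all the components of $F$. Hence $\rho a_\mu=b_\mu$ for some $\mu$.
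\end{proof}

Recall that a bound on the integrals of a continuous function against all ergodic measures gives the same asymptotic bound for its Birkhoff averages, uniformly on the compact space.

\begin{proposition}\label{prop:structure}
Part (1) of Theorem A holds for $X$. Moreover, for every $\tau\in\CC$, the automorphism $\gamma_\tau=\sigma\circ\exp(\tau N)$ generates a free, proper and cocompact action on $\wt X$. These properties persist under small changes of $(s,\tau)$.
\end{proposition}
\begin{proof}
Choose a subgroup $\CC^*\subset T$ with positive weights on all the $V_\mu$. Applying Lemma \ref{lem:rot} to $g=2\in\CC^*$, we find that $\phi(zx)-\phi(x)\to\pm\infty$ as $\log|z|\to\pm\infty$, uniformly in $x\in\wt X$. So $\CC^*$ acts properly, with finite stabilizers, and $Y=\wt X/\CC^*$ is a compact complex orbifold.

We have $\wt X=L^{-1}\setminus0$ for an orbifold line bundle $L$ on $Y$ such that the sections of $L^k$ are the functions of weight $k$. The components of $F$ are weight vectors and have rank $n$. Thus $L$ is big and $Y$ is Moishezon.

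The circle $S^1\subset\CC^*$ acts on $\XX_D$. An invariant Ehresmann connection shows that $\wt X$ is equivariantly diffeomorphic to $\wt X_s$. Hence $H^*(Y,\QQ)=H^*_{S^1}(\wt X,\QQ)$, with the class $c_1(L)$, is isomorphic to the corresponding ring for generic $s$. That is the cohomology of a projective orbifold with an ample class, and Hard Lefschetz follows.

Finally, $\gamma_\tau=\gamma\circ\exp((\tau-1)N)$. Lemma \ref{lem:rot} with $h=1$ gives $\phi\circ\gamma_\tau^j=\phi-j+o(j)$, uniformly on $\wt X$. In particular, $\phi\circ\gamma_\tau^j\leq\phi-1$ for some $j>0$. This inequality, with a little room, persists for nearby $(s,\tau)$, and it implies the remaining claims.
\end{proof}

\section{The cohomology of the fibres}\label{sec:coh}

We keep the notation of Section \ref{sec:structure} and put $X^\tau=\wt X/\langle\gamma_\tau\rangle$. These manifolds form a family over $\CC$, with $X^1=X$ and $X^0=\wt X/\langle\sigma\rangle$. We first study the cover $\wt X$, then descend to $X^\tau$, and finally prove the two theorems.

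\subsection{The cover}

Let $\varpi:\wt X\to Y$ be the projection. The components of $F$ are meromorphic on the orbifold $\PP^1$-bundle $\ov X=(\wt X\times\PP^1)/\CC^*$, which is therefore Moishezon. By Artin's theorem \cite{Ar}, $\ov X$, $Y$ and $\wt X$ are algebraic spaces, and $F$ and $\varpi$ are algebraic. Deligne's mixed Hodge theory \cite{De} applies to them.

The group $G=H\times\CC$ acts on $\wt X$, the second factor by the complex flow of $N$. It acts algebraically on $\CC^r$, since $N(0)$ is nilpotent. Its action on $\wt X$ is algebraic as well. Indeed, over each component of $G$, the graph of the action is an irreducible component of the algebraic set $\{(g,x,x')\mid F(x')=gF(x)\}$, because the two sets agree near $(g,x,gx)$ whenever $F$ is an immersion at $gx$.

Let $H^{p,q}(\wt X)_k$ denote the cohomology of the part of weight $k$, for $S^1\subset\CC^*$, of the Dolbeault complex of $\wt X$.

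\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item $H^{p,q}(\wt X)_k$ is a finite-dimensional algebraic representation of $G$.
\item The Fr\"olicher spectral sequence of $S^1$-invariant forms on $\wt X$ degenerates at the first page. It induces Deligne's Hodge filtration, and $H^{p,q}(\wt X)_0=\gr_{\mathsf F}^pH^{p+q}(\wt X)$.
\item Contraction with $N$ is zero on $H^{p,q}(\wt X)_0$.
\item $H^k(\wt X)$ is pure, of weight $k$ if $k<n$, and of weight $k+1$ if $k\geq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $\varpi$ is a Stein map, $H^{p,q}(\wt X)_k=H^q(Y,(\varpi_*\Omega^p)_k)$, and this sheaf is coherent. By GAGA on $Y$, the space is the weight $k$ part of the algebraic cohomology $H^q(\wt X,\Omega^p)$, which is a rational $G$-module.

(2) Let $\widehat X\to\ov X$ be a resolution which is an isomorphism over $\wt X$ and has normal crossing boundary. The orbifold bundle of logarithmic $p$-forms on $\ov X$ is the pull-back of $(\varpi_*\Omega^p)_0$ from $Y$, since it is locally generated by forms on $Y$ and by $dz/z$. Its cohomology is thus $H^{p,q}(\wt X)_0$. Its sections pull back to logarithmic forms on $\widehat X$. It follows that the image of the restriction map
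\begin{equation}\label{eq:res}
\gr_{\mathsf F}^pH^{p+q}(\wt X)=H^q(\widehat X,\Omega^p(\log))\longrightarrow H^q(\wt X,\Omega^p)
\end{equation}
contains $H^{p,q}(\wt X)_0$. On the other hand, invariant forms compute de Rham cohomology, so $\sum_{p+q=k}\dim H^{p,q}(\wt X)_0\geq b_k(\wt X)$. Hence \eqref{eq:res} is an isomorphism onto $H^{p,q}(\wt X)_0$, and the spectral sequence degenerates. Averaging over $S^1$ gives a filtered map from smooth logarithmic forms to invariant forms. It is an isomorphism on the first pages, so the filtrations agree.

(3) The map \eqref{eq:res} is natural for morphisms of smooth algebraic spaces. The flow $a:\CC\times\wt X\to\wt X$ of $N$ is such a morphism, and it is homotopic to the second projection. Therefore $a^*\alpha=\operatorname{pr}_2^*\alpha$ in Dolbeault cohomology, for every $\alpha\in H^{p,q}(\wt X)_0$. Contracting with the coordinate field of $\CC$ and restricting to $\{0\}\times\wt X$ gives $\iota_N\alpha=0$.

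(4) The cohomology of the compact orbifold $Y$ is pure. By Hard Lefschetz, the Gysin sequence shows that $H^k(\wt X)$ is a quotient of $H^k(Y)$ for $k<n$, and a subspace of $H^{k-1}(Y)(-1)$ for $k\geq n$.
\end{proof}

\subsection{The compact quotients}

\begin{proposition}\label{prop:degen}
For every $\tau$, the Fr\"olicher spectral sequence of $X^\tau$ degenerates at the first page. The Wang sequence
\begin{equation}\label{eq:wang}
0\to H^{k-1}(\wt X)_{\gamma_\tau}\to H^k(X^\tau)\to H^k(\wt X)^{\gamma_\tau}\to0,
\end{equation}
whose ends are the coinvariants and the invariants, is strict for $\mathsf F$ and $\ov{\mathsf F}$. Moreover, the Hodge filtration on $H^k(X^\tau)$ is constant in $\tau$.
\end{proposition}
\begin{proof}
We have an $S^1$-equivariant exact sequence of double complexes of smooth forms,
\[0\to\mathcal A(X^\tau)\to\mathcal A(\wt X)\xrightarrow{\gamma_\tau^*-1}\mathcal A(\wt X)\to0,\]
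and its part of each weight is exact.

The semisimple part of $\gamma_\tau\in G$ is $\sigma$. If $\gamma_\tau$ has the eigenvalue $1$ on $H^{p,q}(\wt X)_j$, then $\sigma$ has a fixed vector there, by Lemma \ref{lem:cover}(1). This vector is fixed by the Zariski closure $H\supset\CC^*$, so $j=0$. Consequently the Dolbeault cohomology of $X^\tau$ is computed by $S^1$-invariant forms.

A power of $\gamma_\tau$ lies in the connected group $T\times\CC$, so $\gamma_\tau$ has finite order on $H^*(\wt X)$. Taking its invariants or coinvariants therefore commutes with $\gr_{\mathsf F}$. By Lemma \ref{lem:cover}(2), the long exact sequences in Dolbeault and de Rham cohomology give $\sum_{p+q=k}h^{p,q}(X^\tau)=b_k(X^\tau)$. All three complexes of invariant forms now have degenerate spectral sequences. The long exact sequences of their subcomplexes $\mathsf F^p$ show that \eqref{eq:wang} is strict for $\mathsf F$, and conjugation gives the same for $\ov{\mathsf F}$.

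The Hodge filtration thus varies holomorphically with $\tau$. By Griffiths' formula, its derivative is the cup product with the Kodaira--Spencer class. Locally in $\tau$, choose a smooth function $\psi$ with $\psi\circ\gamma_\tau=\psi-1$. Then $\partial/\partial\tau-\psi N$ descends to the family, so the Kodaira--Spencer class is $-\ov\partial\psi\otimes N$.

For $\alpha\in H^{p,q}(X^\tau)$, the class $\ov\partial\psi\wedge\iota_N\alpha$ is, up to sign, the image of $\iota_N\alpha\in H^{p-1,q}(\wt X)_0$ under the connecting homomorphism. It vanishes by Lemma \ref{lem:cover}(3).
\end{proof}

\begin{proposition}\label{prop:weights}
We have $m_k^{p,q}(X)=0$ unless
\[p+q\in\begin{cases}\{k-1,k\}&k<n\\ \{n\}&k=n\\ \{k,k+1\}&k>n.\end{cases}\]
\end{proposition}
\begin{proof}
For $k\neq n$, this follows from \eqref{eq:wang}, Lemma \ref{lem:cover}(4) and Lemma \ref{lem:weights}(1). For $k=n$, it suffices by Proposition \ref{prop:degen} to show that $H^n(X^0)$ is pure.

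By Proposition \ref{prop:structure}, after shrinking $D$, the manifold $X^0$ is the central fibre of a family $\wt\XX_D/\langle\sigma\rangle\to D$. For $s\neq0$, the map $F_s$ immerses the fibre into the diagonal Hopf manifold defined by $A^{ss}$. The Lee field of the latter belongs to $\Lie T$, so it is tangent to the immersion, and the induced metric is Vaisman.

All the fibres of this family therefore have degenerate Fr\"olicher spectral sequence, and the Hodge filtration of $H^n$ consists of holomorphic subbundles over $D$. Over $D\setminus0$, it defines a polarized variation of Hodge structure, by Section \ref{sec:pot}. The monodromy is trivial. By Griffiths' removable singularity theorem \cite{Gr}, see also \cite[Corollary 4.11]{Sc}, the period map extends to $D$ with values in the period domain. Hence the filtration at $s=0$ is a pure Hodge structure.
\end{proof}

\subsection{Proofs of the theorems}

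\begin{proof}[Proof of Theorem A]
As explained in Section \ref{sec:curve}, we may assume that $B=\Delta$. By Propositions \ref{prop:finite} and \ref{prop:zero}, the map $S\to\Delta$ is onto. Proposition \ref{prop:structure} then gives part (1) for all $t$, and Proposition \ref{prop:degen} gives the degeneration.

The Hodge numbers are upper semicontinuous, and their sums are the Betti numbers, so they are constant on $\Delta$. By Proposition \ref{prop:weights} and Lemma \ref{lem:weights}(2), the numbers $m_k^{p,q}(X_t)$ are constant as well. They determine the Bott-Chern and Aeppli numbers.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $B=\Delta$. By Proposition \ref{prop:finite}, the complement of $t(S)$ is closed and discrete, and the complement of $t(S^0)$ is countable. The fibres over $t(S^0)$ are LCK with potential. The preceding proof applies over the connected set $t(S)$. It shows that part (1) and the degeneration hold there, and that the cohomological numbers are constant. They equal those of the Vaisman fibre, by their invariance under small deformations \cite{SW}.

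For a general base, openness was recalled in Section \ref{sec:pot}. Density follows by joining any given point to the Vaisman point by a disc.
\end{proof}

We end with an example showing that the line bundle in Theorem A cannot always be taken ample.

\begin{example}\label{ex}
\normalfont Consider smooth quartic surfaces degenerating to a quartic with one node. After a double base change, this family has a simultaneous resolution $\mathcal Y\to\Delta$ \cite{At}. Let $\mathcal L$ be the pull-back of $\mathcal O(1)$, and put $\XX=(\mathcal L^{-1}\setminus0)/\langle\tfrac12\rangle$.

The fibres over $t\neq0$ are Vaisman threefolds. The central fibre $X_0$ has $b_1=1$. Over the exceptional curve it contains $\PP^1\times E$, where $E=\CC^*/\langle\tfrac12\rangle$, and $H^1(X_0,\RR)$ injects into $H^1(\PP^1\times E,\RR)$.

On a compact K\"ahler surface, the Lee form of any LCK metric is exact \cite{Va}. So an LCK metric on $X_0$ would have exact Lee form, and would be conformal to a K\"ahler metric. This contradicts $b_1=1$. Thus $X_0$ is not LCK, while by Theorem A it has the Hodge and Bott-Chern numbers of its Vaisman neighbours.
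\end{example}

\begin{thebibliography}{OV24}

\bibitem[Am05]{Am} F. Ambro, \textit{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005), 385--403.

\bibitem[Ar70]{Ar} M. Artin, \textit{Algebraization of formal moduli II: existence of modifications}, Ann. of Math. 91 (1970), 88--135.

\bibitem[At58]{At} M. F. Atiyah, \textit{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A 247 (1958), 237--244.

\bibitem[De71]{De} P. Deligne, \textit{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971), 5--57; 44 (1974), 5--77.

\bibitem[DP04]{DP} J.-P. Demailly, M. P\u aun, \textit{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004), 1247--1274.

\bibitem[GNT16]{GNT} O. Goertsches, H. Nozawa, D. T\"oben, \textit{Rigidity and vanishing of basic Dolbeault cohomology of Sasakian manifolds}, J. Symplectic Geom. 14 (2016), 31--70.

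\bibitem[Gr70]{Gr} P. A. Griffiths, \textit{Periods of integrals on algebraic manifolds III}, Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem[IO23]{IO} N. Istrati, A. Otiman, \textit{Bott-Chern cohomology of compact Vaisman manifolds}, Trans. Amer. Math. Soc. 376 (2023). Numbering refers to the arXiv version.

\bibitem[KS17]{KS} B. Kalinin, V. Sadovskaya, \textit{Normal forms for non-uniform contractions}, J. Mod. Dyn. 11 (2017), 341--368.

\bibitem[KO05]{KO} Y. Kamishima, L. Ornea, \textit{Geometric flow on compact locally conformally K\"ahler manifolds}, Tohoku Math. J. 57 (2005), 201--221.

\bibitem[Li26]{Li} M.-L. Li, \textit{Smooth limits of compact K\"ahler manifolds with vanishing first Chern class, I}, arXiv:2611.11925.

\bibitem[LS26]{LS} K. Liu, Y. Shen, \textit{Families of compact complex manifolds with a K\"ahler fibre}, arXiv:2612.03350.

\bibitem[OV10]{OV10} L. Ornea, M. Verbitsky, \textit{Locally conformal K\"ahler manifolds with potential}, Math. Ann. 348 (2010), 25--33.

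\bibitem[OV16]{OV16} L. Ornea, M. Verbitsky, \textit{LCK rank of locally conformally K\"ahler manifolds with potential}, J. Geom. Phys. 107 (2016), 92--98.

\bibitem[OV24]{OV24} L. Ornea, M. Verbitsky, \textit{Principles of Locally Conformally K\"ahler Geometry}, Progr. Math. 354, Birkh\"auser, 2024.

\bibitem[Os68]{Os} V. I. Oseledets, \textit{A multiplicative ergodic theorem}, Trans. Moscow Math. Soc. 19 (1968), 197--231.

\bibitem[Pe26]{Pe} G. Perri, \textit{Hodge decomposition for Kato manifolds}, arXiv:2601.12113.

\bibitem[Po13]{Po} D. Popovici, \textit{Deformation limits of projective manifolds: Hodge numbers and strongly Gauduchon metrics}, Invent. Math. 194 (2013), 515--534.

\bibitem[Ra19]{Ra} P. Ra\'zny, \textit{Invariance of basic Hodge numbers under deformations of Sasakian manifolds}, arXiv:1908.11107.

\bibitem[Ro09]{Ro} S. Rollenske, \textit{Geometry of nilmanifolds with left-invariant complex structure and deformations in the large}, Proc. Lond. Math. Soc. 99 (2009), 425--460.

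\bibitem[Sc73]{Sc} W. Schmid, \textit{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem[St21]{St} J. Stelzig, \textit{On the structure of double complexes}, J. Lond. Math. Soc. 104 (2021), 956--988.

\bibitem[SW22]{SW} J. Stelzig, S. O. Wilson, \textit{A $dd^c$-type condition beyond the K\"ahler realm}, arXiv:2208.01074.

\bibitem[Ts94]{Ts} K. Tsukada, \textit{Holomorphic forms and holomorphic vector fields on compact generalized Hopf manifolds}, Compositio Math. 93 (1994), 1--22.

\bibitem[Va80]{Va} I. Vaisman, \textit{On locally and globally conformal K\"ahler manifolds}, Trans. Amer. Math. Soc. 262 (1980), 533--542.

\bibitem[Wi05]{Wi} J. Winkelmann, \textit{Non-degenerate maps and sets}, Math. Z. 249 (2005), 783--795.

\end{thebibliography}
\end{document}
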